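\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\OO}{\mathcal O}
\title{\Large\bfseries The canonical volume of threefolds\\ with two holomorphic two-forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
A smooth complex projective threefold of general type with two linearly independent holomorphic two-forms has canonical volume at least $5/972>1/195$. The proof uses neither baskets nor computer calculations.
\end{abstract}

\section{Introduction}

The explicit classification of threefolds of general type begins with those of small canonical volume. Bie--Du--Yu recently showed that the smallest volume is $1/420$ \cite[Theorem 1.1]{BDY1}. It is attained by Iano-Fletcher's hypersurface $X_{46}\subset\mathbb P(4,5,6,7,23)$ \cite{IF00}, which has no holomorphic two-form, and by two rigid threefolds with exactly one two-form up to scale \cite[Theorem 1.1]{BDY2}. The hypersurface $X_{40}\subset\mathbb P(3,4,5,7,20)$ has volume $1/210$. To describe the threefolds between these two values, one first needs to know how many two-forms they can carry.

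Chen--Jiang obtained the first bounds of this kind from determinants of two-forms and semistability. In particular, $h^{2,0}\ge3$ forces the volume to be at least $1/224$ \cite[Proposition 2.8]{CJ25}. Their method does not reach the case $h^{2,0}=2$. For that case Bie--Du--Yu proved the bound $1/420$ by enumerating baskets of singularities and excluding 949 candidates \cite[Theorem 7.1]{BDY1}. We give a direct argument which more than doubles both bounds.

\begin{theorem}\label{main}
Let $X$ be a smooth complex projective threefold of general type.
\begin{enumerate}
\item If $h^{2,0}(X)\ge2$, then $\vol(X)\ge 5/972$.
\item If $h^{2,0}(X)\ge3$, then $\vol(X)\ge 5/441$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor}
If $\vol(X)<5/972$, in particular if $\vol(X)\le1/210$, then $p_g(X)=q(X)=0$ and $\chi(\OO_X)\in\{1,2\}$. When $\chi(\OO_X)=2$, the algebraic fundamental group of $X$ is trivial.
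\end{corollary}

These results fall short of the two main remaining problems. They determine neither the second smallest canonical volume nor whether the $m$-canonical map is always birational for $m\ge27$. They give no new volume bound when $h^{2,0}\le1$, and we do not claim that the constants are optimal.

Lower bounds for the volume usually come from a pluricanonical pencil of low degree. We use linear systems of arbitrary Weil divisors instead, since only their degree against $K^2$ matters. They are produced by a lifting theorem: each prime divisor with positive geometric genus is the polar locus of a bicanonical form with a double pole. Two such primes therefore give a pencil, and three give a net.

Two general two-forms define a plane field on the threefold. If it is integrable, the Bott identity of \cite{BDY1} supplies suitable primes of total degree at most $4K^3/3$. If it is a contact structure, its Frobenius obstruction is a tricanonical section, and a cube root of this section turns the two forms into a frame of divergence-free vector fields. The structure functions of the frame are three sections of $8K$. The divergence identity makes them independent in the one configuration which the lifting theorem and weighted brackets do not cover.

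Several tools come from \cite{BDY1}: visible primes, weighted brackets, the Bott identity and the surface estimates. The use of semistability comes from \cite{CJ25}. The lifting theorem is a form of the familiar extension of pluricanonical forms from a divisor (compare \cite{Tak06}), and the frame is the classical Reeb frame of a contact three-manifold. The new points are the pencils and nets built from prescribed double poles, and Theorem~\ref{tensor} with its applications.

\part{Common tools}

\section{Models and moving surfaces}

The ground field is $\mathbb C$. Let $Y$ be a projective $\mathbb Q$-factorial terminal minimal model of $X$, and let $\pi:W\to Y$ be a resolution. The singular locus of $Y$ is finite. Put
\[
K=K_Y,\qquad V=K^3=\vol(X),\qquad R_m=H^0(Y,mK),\qquad P_m=\dim R_m.
\]
The \emph{degree} of a Weil divisor $B$ is
\[
\deg B=K^2B/V.
\]
Thus $\deg K=1$, and effective divisors have nonnegative degree. For a prime divisor $T$, the invariants $p_g(T)$ and $P_2(T)$ are those of a smooth projective model.

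\subsection*{Prime divisors of general type}

\begin{lemma}[{\cite[Lemma 13.6]{BDY1}}]\label{surface}
Let $S$ be a smooth projective surface of general type whose minimal model has canonical square $k$. Let $A$ be a nef and big $\mathbb Q$-divisor on $S$ such that every curve with nonintegral coefficient in $A$ has $A$-degree zero. If $0<AK_S\le u<1$, then $u^2\ge(k+\frac13)A^2$.
\end{lemma}

\begin{lemma}\label{prime}
Let $T\subset Y$ be a prime divisor with $0<\deg T\le r$. Suppose that $T$ is birational to a minimal surface of general type with canonical square $k$. Then
\[
V\ge\min\left\{\frac1{r(r+1)},\ \frac{k+\frac13}{r(r+1)^2}\right\}.
\]
\end{lemma}

\begin{proof}
Let $S$ be a resolution of the normalization of $T$. Represent $K$ by a Weil divisor not containing $T$, let $A$ be its pullback to $S$, and put $d=A^2=K^2T$. Since $K$ is Cartier outside a finite set, every curve with nonintegral coefficient in $A$ maps to a point and has $A$-degree zero.

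By adjunction, the pullback of $K+T$ is $K_S+C+E$, where $C\ge0$ is the strict transform of the conductor and $E$ lies over finitely many points of $Y$. The Hodge index theorem gives $KT^2\le d^2/V$. Hence
\[
0<AK_S\le K(K+T)T\le d+d^2/V=:u.
\]
As $d\le rV$, we have $u\le r(r+1)V$. If this number is less than one, Lemma~\ref{surface} gives
\[
k+\tfrac13\le d(1+d/V)^2\le r(r+1)^2V.\qedhere
\]
\end{proof}

\subsection*{Pencils and nets of Weil divisors}

The next proposition adapts \cite[Corollary 13.7 and Theorem 15.1]{BDY1} to arbitrary Weil divisors.

\begin{proposition}\label{systems}
Let $B$ be a Weil divisor on $Y$ with $\deg B\le r$.
\begin{enumerate}
\item If $h^0(Y,B)\ge2$ and $r\ge1/3$, then $V\ge\dfrac4{3r(r+1)^2}$.
\item If $h^0(Y,B)\ge3$ and $r\ge7/3$, then $V\ge\dfrac{10}{3r(r+1)^2}$.
\end{enumerate}
\end{proposition}

\begin{proof}
For (1), choose $W$ to resolve a pencil in $|B|$, and let $F$ be a general fibre of its Stein factorization. Both $K_F=K_W|_F$ and $\pi^*K|_F$ are big. The image of $F$ is contained in a member of $|B|$, so its degree lies in $(0,r]$. Apply Lemma~\ref{prime} with $k\ge1$.

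For (2), choose $W$ to resolve a net. If its image is a plane curve, that curve has degree at least two. A general member then contains two numerically equivalent fibres, each of degree at most $r/2$. The preceding argument gives
\[
V\ge\frac{32}{3r(r+2)^2}\ge\frac{10}{3r(r+1)^2}.
\]

Otherwise a general moving member $F$ is smooth and irreducible, and $K_W|_F$ is big. Let $\tau:F\to F_0$ be the contraction to its minimal model, and put $k=K_{F_0}^2$. The divisor $C=\tau_*(F|_F)$ is nonzero and moves without fixed components. Adjunction gives
\[
k-K_{F_0}C=\tau^*K_{F_0}\cdot K_W|_F>0,\qquad K_{F_0}C\ge1,
\]
so $k\ge2$. If $k=2$, then $K_{F_0}C=1$, and the Hodge index theorem gives $C^2=0$. This is impossible because $C^2+K_{F_0}C$ is even. Thus $k\ge3$, and Lemma~\ref{prime} applies.
\end{proof}

We will use the following values.
\[
\begin{array}{c|ccccc|cc}
&\multicolumn{5}{c|}{\text{pencils}}&\multicolumn{2}{c}{\text{nets}}\\ \hline
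r&2/3&4/3&4&14/3&5&6&8\\
V\ge&18/25&9/49&1/75&18/2023&1/135&5/441&5/972
\end{array}
\]

\section{Visible primes and bicanonical poles}

\subsection*{The Hodge pairing}

For $\alpha\in H^0(W,\Omega_W^2)$ and a Weil divisor $B$ on $Y$, set
\[
\lambda_\alpha(B)=\int_W\pi^*c_1(B)\wedge\alpha\wedge\overline\alpha .
\]
This number is independent of $W$. Following \cite[Section 4]{BDY1}, a prime $T$ is \emph{visible} to $\alpha$ if $\alpha$ has nonzero restriction to a smooth model $\widetilde T$ of $T$. A visible prime has $p_g>0$.

Divisors contracted by the minimal model program are uniruled \cite{Ka91}. This applies to every $\pi$-exceptional divisor, so none of these carries a two-form. Consequently
\[
\lambda_\alpha(T)=\int_{\widetilde T}\alpha\wedge\overline\alpha\ge0,
\]
with strict inequality exactly when $T$ is visible to $\alpha$. Writing $\pi^*K$ as the sum of an ample and an effective $\mathbb Q$-divisor gives
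\begin{equation}\label{positive}
\lambda_\alpha(K)>0\qquad(\alpha\ne0).
\end{equation}

\subsection*{Lifting with prescribed poles}

We regard a section of $2K+2T$ as a rational bicanonical form with poles of order at most two along $T$.

\begin{proposition}\label{lift}
Let $T=T_1+\dots+T_s$ be a reduced divisor on $Y$ with $p_g(T_i)>0$ for every $i$. Then
\[
h^0(Y,2K+2T)-h^0(Y,2K+T)\ge\sum_iP_2(T_i).
\]
In particular, for each $i$ some rational bicanonical form has a pole of order exactly two along $T_i$ and no other pole on $Y$.
\end{proposition}

\begin{proof}
Choose $W$ so that the strict transforms $S_i$ are smooth and disjoint, and put $S=\sum S_i$. The pair $(W,S)$ is canonical and $K_W+S$ is big. The three-dimensional log minimal model program \cite{FA92} gives a birational contraction to a $\mathbb Q$-factorial pair $(W',S')$ with $K_{W'}+S'$ nef and big.

No $S_i$ is uniruled, so none is contracted. Discrepancies do not decrease along the program, and hence $(W',S')$ is canonical. It follows that $W'$ is klt, that $S'$ is normal, and that $W'$ is smooth at every codimension-two point lying on $S'$ \cite[Proposition 5.51 and Theorem 4.5]{KM98}.

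Put $L=2(K_{W'}+S')$ and consider
\[
0\longrightarrow\OO_{W'}(L-S')\longrightarrow\OO_{W'}(L)\longrightarrow\mathcal Q\longrightarrow0.
\]
The first two sheaves are Cohen--Macaulay \cite[Corollary 5.25]{KM98}. Thus $\mathcal Q$ is a Cohen--Macaulay $\OO_{S'}$-module of pure dimension two. It agrees with $\OO_{S'}(2K_{S'})$ outside a finite set, and therefore everywhere. Since
\[
L-S'=K_{W'}+(K_{W'}+S'),
\]
Kawamata--Viehweg vanishing gives $H^1(W',L-S')=0$. The residue map
\[
H^0(W',L)\longrightarrow H^0(S',2K_{S'})\supseteq\bigoplus_iH^0(S_i,2K_{S_i})
\]
is therefore surjective.

Finally, $H^0(W',L)=H^0(W,2K_W+2S)\subseteq H^0(Y,2K+2T)$. A form has nonzero residue on the $i$-th component exactly when its pole along $T_i$ has order two. This proves the inequality. The last assertion is the case $T=T_i$.
\end{proof}

\begin{corollary}\label{count}
Let $H$ be a space of holomorphic two-forms, and let $B$ be an effective divisor with $\lambda_\alpha(B)>0$ for every nonzero $\alpha\in H$. Let $T=\sum T_i$ be the reduced sum of the components of $B$ with $p_g>0$. Then restriction
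\[
H\longrightarrow\bigoplus_iH^0(\widetilde T_i,K_{\widetilde T_i})
\]
is injective, and
\[
h^0(Y,2K+2T)\ge\sum_i\bigl(2p_g(T_i)-1\bigr)\ge\dim H.
\]
\end{corollary}

\begin{proof}
Each nonzero form in $H$ is visible on some component of $B$, which gives the injectivity. Multiplication of canonical forms gives $P_2\ge2p_g-1$. Now apply Proposition~\ref{lift}.
\end{proof}

\section{Weighted brackets}

Let $\nu$ be a local frame of $\omega_Y$ on the smooth locus. A holomorphic two-form is $\alpha=\iota_\delta\nu$ for a unique vector field $\delta$. Replacing $\nu$ by $t\nu$ replaces $\delta$ by $\delta/t$, so these fields define a map $\OO_Y(-K)\to T_Y$. Since $\alpha$ is closed, $\delta$ preserves $\nu$. If $x$ is a local equation of a prime $T$, then $dx\wedge\alpha=\delta(x)\nu$. Hence $T$ is visible to $\alpha$ exactly when $\delta(x)$ is a unit at its generic point.

Fix $0\ne a=f\nu^3\in R_3$. For $u=h\nu^m\in R_m$, the weighted bracket of \cite[Section 5]{BDY1} is
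\[
D_\alpha u=(3f\,\delta h-mh\,\delta f)\,\nu^{m+4}.
\]
Where $a\ne0$, take a local cube root $\sigma=f^{1/3}\nu$ of $a$ and write $\alpha=\iota_e\sigma$. Then
\begin{equation}\label{root}
D_\alpha u=3\,e(u/\sigma^m)\,\sigma^{m+4}.
\end{equation}
Thus $D_\alpha u$ does not depend on $\nu$, and it belongs to $R_{m+4}$. It is linear in $\alpha$. We need the following cases of \cite[Lemma 5.1 and Corollary 5.3]{BDY1}.

\begin{lemma}\label{bracket}
Let $0\ne u\in R_m$.
\begin{enumerate}
\item Let $T$ be a component of $(a)$, and put $\mu=\ord_Ta$ and $q=\ord_Tu$. Then $\ord_TD_\alpha u\ge\mu+q-1$. If $T$ is visible to $\alpha$ and $D_\alpha u=0$, then $3q=m\mu$.
\item If $m=5$ and $D_\alpha u\in\mathbb Ca^3$, then $D_\alpha u=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $f=x^\mu f_0$ and $h=x^qh_0$. The coefficient of $x^{\mu+q-1}$ in $D_\alpha u$ is $(3q-m\mu)f_0h_0\,\delta(x)$, and there is no term of lower order. This proves (1).

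For (2), suppose $D_\alpha u=\kappa a^3$. On a smooth projective model of a component of the cube-root cover of $a$, the root $\sigma$ is a nonzero holomorphic three-form. By \eqref{root},
\[
3\,d\bigl((u/\sigma^5)\,\alpha\bigr)=\kappa\sigma .
\]
A nonzero holomorphic form on a smooth projective variety is not exact on any nonempty Zariski open subset \cite[3.2.13--3.2.14]{Del71}. Hence $\kappa=0$.
\end{proof}

\part{The plane field of two forms}

\section{The degenerate and integrable cases}

Let $H=\langle\alpha_1,\alpha_2\rangle$ be a two-dimensional space of holomorphic two-forms, and write $\alpha_i=\iota_{\delta_i}\nu$. The local one-forms
\[
\vartheta=\nu(\delta_1,\delta_2,\,\cdot\,)
\]
define a section $\theta=\vartheta\otimes\nu$ of $\Omega^1(K)$ on the smooth locus of $Y$.

The tangent sheaf of the canonical model is semistable for its canonical polarization \cite[Theorem A]{Gue16}. Divisors contracted on that model have degree zero. Hence every subsheaf $G\subseteq T_Y$ satisfies
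\begin{equation}\label{stable}
\deg c_1(G)\le-\tfrac13\operatorname{rank}G.
\end{equation}

\subsection*{Proportional forms}

\begin{proposition}\label{rankone}
If $\theta=0$, then $V\ge18/25$.
\end{proposition}

\begin{proof}
The two maps $\OO_Y(-K)\to T_Y$ factor through one saturated subsheaf $G$ of rank one. They are independent sections of $B=K+c_1(G)$, and $\deg B\le2/3$ by \eqref{stable}. Apply Proposition~\ref{systems}(1).
\end{proof}

\subsection*{The degeneracy divisor}

Assume now that $\theta\ne0$. Let $\Delta$ be the divisorial part of its zero scheme and let $G=\ker\theta\subset T_Y$. The map $\OO_Y(-2K)\to\det G$ given by $\delta_1\wedge\delta_2$ has zero divisor $\Delta$. Thus $c_1(G)=\Delta-2K$, and \eqref{stable} gives
\begin{equation}\label{degeneracy}
\deg\Delta\le\tfrac43.
\end{equation}

The next lemma is \cite[Theorem 6.1]{BDY1}, where integrability is deduced from the assumption $P_3=0$. We recall the argument in the form needed here.

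\begin{lemma}\label{bott}
If $\vartheta\wedge d\vartheta=0$, then $\lambda_\alpha(\Delta)=\lambda_\alpha(K)$ for every $\alpha\in H$.
\end{lemma}

\begin{proof}
On $Y_{\rm reg}$, dividing $\theta$ by local equations of $\Delta$ gives one-forms $\vartheta_i$ with no zeros in codimension one. They satisfy $\vartheta_i=g_{ij}\vartheta_j$, where $(g_{ij})$ is a cocycle for $N=K-\Delta$. Where $\vartheta_i\ne0$, integrability gives locally $d\vartheta_i=\eta_i\wedge\vartheta_i$, with $\eta_i$ unique modulo $\vartheta_i$. Since $\vartheta_i\wedge\alpha=0$, the three-form $\eta_i\wedge\alpha$ is well defined. It extends across the zeros of $\vartheta_i$, and
\[
\eta_i\wedge\alpha-\eta_j\wedge\alpha=d\log g_{ij}\wedge\alpha .
\]
Hence $c_1(N)\wedge\alpha=0$ in $H^1(Y_{\rm reg},\omega_Y)$.

Take $\pi$ to be an isomorphism over $Y_{\rm reg}$. Grauert--Riemenschneider vanishing identifies $H^1(W,\omega_W)$ with $H^1(Y,\omega_Y)$. This group injects into $H^1(Y_{\rm reg},\omega_Y)$ because $\omega_Y$ is reflexive. Thus $\pi^*c_1(N)\wedge\alpha=0$, and $\lambda_\alpha(N)=0$.
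\end{proof}

\begin{proposition}\label{integrable}
If $\theta\ne0$ and $\vartheta\wedge d\vartheta=0$, then $V\ge18/2023$.
\end{proposition}

\begin{proof}
By Lemma~\ref{bott} and \eqref{positive}, Corollary~\ref{count} applies to $B=\Delta$. It gives a divisor $T\le\Delta$ with $h^0(2K+2T)\ge2$. By \eqref{degeneracy}, $\deg(2K+2T)\le14/3$. Apply Proposition~\ref{systems}(1).
\end{proof}

\section{The contact case}

Keep the notation of Section 5, and put
\[
\delta_0=[\delta_2,\delta_1],\qquad f=\nu(\delta_1,\delta_2,\delta_0).
\]
The $\delta_i$ preserve $\nu$, so Cartan's formula gives $d\vartheta=\iota_{\delta_0}\nu$ and $\vartheta\wedge d\vartheta=f\nu$. Replacing $\nu$ by $t\nu$ replaces $\vartheta$ by $\vartheta/t$, and hence $f$ by $f/t^3$. Thus $a=f\nu^3$ belongs to $R_3$. A change of basis of $H$ multiplies $a$ by a nonzero constant, and a change of determinant one fixes both $\delta_0$ and $a$.

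In this section we assume $a\ne0$. Brackets are taken with respect to $a$, and $D_i=D_{\alpha_i}$.

\subsection*{Three sections of degree eight}

\begin{theorem}\label{tensor}
There are sections $u_{11}$, $u_{12}=u_{21}$ and $u_{22}$ of $R_8$ such that
\begin{equation}\label{leading}
u_{ij}\equiv5\,(\delta_if)(\delta_jf)\,\nu^8\pmod f
\end{equation}
and
\begin{equation}\label{codazzi}
D_1u_{i2}=D_2u_{i1}\qquad(i=1,2).
\end{equation}
\end{theorem}

\begin{proof}
Differentiating the definition of $f$ gives, in any frame,
\begin{equation}\label{df}
\delta_if=-\nu(\delta_1,\delta_2,[\delta_0,\delta_i])\qquad(i=1,2).
\end{equation}

We first work on the open set $a\ne0$, using a local cube root $\sigma$ of $a$ as the frame. Denote the corresponding fields by $e_1,e_2$ and $e_0=[e_2,e_1]$. They preserve $\sigma$, and $\sigma(e_1,e_2,e_0)=1$. Put
\[
b_{ij}=\sigma([e_0,e_i],e_j,e_0),\qquad u_{ij}=-9\,b_{ij}\,\sigma^8 .
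\]
Multiplying $\sigma$ by a cube root of unity $\zeta$ multiplies $b_{ij}$ by $\zeta^{-5}$. Hence $u_{ij}$ does not depend on the root.

Applying $e_0$ to $\sigma(e_1,e_2,e_0)=1$ gives $b_{12}=b_{21}$. By \eqref{df}, the field $[e_0,e_i]$ has no $e_0$-component. Therefore
\[
[e_0,e_i]=b_{i2}\,e_1-b_{i1}\,e_2 .
\]
The left side preserves $\sigma$, so its divergence $e_1(b_{i2})-e_2(b_{i1})$ vanishes. By \eqref{root}, this is \eqref{codazzi}.

It remains to extend the $u_{ij}$ across $(a)$. In a regular frame $\nu$, write $\sigma=t\nu$ with $t^3=f$, and put $\ell_i=\delta_if/(3f)$. Then
\[
e_i=t^{-1}\delta_i\quad(i=1,2),\qquad e_0=t^{-2}\varepsilon,\qquad
\varepsilon=\delta_0-\ell_2\delta_1+\ell_1\delta_2 .
\]
Modulo $\delta_1$ and $\varepsilon$ we have $[e_0,e_1]\equiv t^{-3}[\varepsilon,\delta_1]$. Hence
\[
b_{11}=t^{-5}w,\qquad w=\nu([\varepsilon,\delta_1],\delta_1,\varepsilon).
\]
Modulo $\delta_1$,
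\[
[\varepsilon,\delta_1]\equiv[\delta_0,\delta_1]+\ell_1\delta_0-(\delta_1\ell_1)\delta_2,
\qquad \varepsilon\equiv\delta_0+\ell_1\delta_2 .
\]
Let $\rho=\nu([\delta_0,\delta_1],\delta_1,\delta_0)$, a regular function. Expanding and using \eqref{df}, we obtain
\[
w=\rho-\ell_1\,\delta_1f+\ell_1^2f+f\,\delta_1\ell_1
=\rho+\frac{\delta_1^2f}3-\frac{5(\delta_1f)^2}{9f}.
\]
Consequently
\[
u_{11}=-9fw\,\nu^8=\bigl(5(\delta_1f)^2-3f\,\delta_1^2f-9f\rho\bigr)\nu^8 .
\]
This section is regular on $Y_{\rm reg}$, hence on $Y$, and it satisfies \eqref{leading}.

The same calculation for the bases $(\alpha_2,-\alpha_1)$ and $(\alpha_1+\alpha_2,\alpha_2)$ applies to $u_{22}$ and to $u_{11}+2u_{12}+u_{22}$. Subtraction gives the assertions for $u_{12}$.
\end{proof}

\subsection*{Two components of geometric genus one}

By \eqref{positive}, Corollary~\ref{count} applies to the divisor $(a)$. We first treat the configuration in which it gives only a pencil:
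\begin{quote}
$(*)$ Exactly two components $T_1,T_2$ of $(a)$ have positive geometric genus, and $p_g(T_1)=p_g(T_2)=1$.
\end{quote}
The restriction map of Corollary~\ref{count} is then an isomorphism. Choose the basis of $H$ so that $T_i$ is visible to $\alpha_j$ exactly when $i=j$. Put
\[
\mu_i=\ord_{T_i}a,\qquad c=\deg(T_1+T_2).
\]
The pencil in $|2K+2T_1+2T_2|$ has degree $2+2c$.

\begin{proposition}\label{simple}
Assume $(*)$ and $\mu_1=\mu_2=1$. Then $P_8\ge3$.
\end{proposition}

\begin{proof}
The function $\delta_jf$ is a unit at the generic point of $T_i$ if $i=j$, and vanishes along $T_i$ otherwise. By \eqref{leading}, the section $u_{11}$ vanishes on $T_2$ but not on $T_1$, and $u_{22}$ vanishes on $T_1$ but not on $T_2$. The section $u_{12}$ vanishes on both. The three sections are therefore independent unless $u_{12}=0$.

If $u_{12}=0$, then \eqref{codazzi} gives $D_1u_{22}=0$. Since $u_{22}\ne0$ and $T_1$ is visible to $\alpha_1$, Lemma~\ref{bracket}(1) gives $3\ord_{T_1}u_{22}=8$. This is impossible.
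\end{proof}

\begin{proposition}\label{repeated}
Assume $(*)$ and $\mu_2\ge2$. Then $V\ge5/972$.
\end{proposition}

\begin{proof}
If also $\mu_1\ge2$, then $c\le3/2$. The pencil above has degree at most five, so $V\ge1/135$. If $c\le1$, it has degree at most four, so $V\ge1/75$. We may thus assume $\mu_1=1$ and $c>1$.

By Proposition~\ref{lift}, choose a rational bicanonical form $\xi$ whose only pole is a double pole along $T_2$. Then $s=a\xi$ belongs to $R_5$, and
\[
\ord_{T_1}s\ge1,\qquad\ord_{T_2}s=\mu_2-2 .
\]
By Lemma~\ref{bracket}(1), each $D_is$ has order at least one on $T_1$ and at least $2\mu_2-3\ge1$ on $T_2$. Hence
\[
a^3,\ D_1s,\ D_2s\in H^0(Y,9K-T_1-T_2).
\]

Suppose these sections are dependent. Then $D_\gamma s\in\mathbb Ca^3$ for some nonzero $\gamma\in H$, and Lemma~\ref{bracket}(2) gives $D_\gamma s=0$. At least one $T_i$ is visible to $\gamma$. By Lemma~\ref{bracket}(1), visibility of $T_1$ gives $3\ord_{T_1}s=5$, and visibility of $T_2$ gives $3(\mu_2-2)=5\mu_2$. Both are impossible.

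We have found a net of degree $9-c<8$. Proposition~\ref{systems}(2) completes the proof.
\end{proof}

\subsection*{The contact bound}

\begin{theorem}\label{contact}
If $\vartheta\wedge d\vartheta\ne0$, then $V\ge5/972$.
\end{theorem}

\begin{proof}
Let $T=\sum T_i$ be the reduced sum of the components of $(a)$ with $p_g>0$. Then $\deg(2K+2T)\le8$, and $\sum p_g(T_i)\ge2$ by Corollary~\ref{count}. If $(*)$ fails, then $\sum(2p_g(T_i)-1)\ge3$, so $h^0(2K+2T)\ge3$. If $(*)$ holds with both multiplicities equal to one, then $P_8\ge3$ by Proposition~\ref{simple}. In either case Proposition~\ref{systems}(2) applies with $r=8$. After renumbering, the remaining case is Proposition~\ref{repeated}.
\end{proof}

\part{The volume bounds}

\section{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{main}]
For (1), choose two independent forms. Propositions~\ref{rankone} and~\ref{integrable} and Theorem~\ref{contact} cover all possibilities for $\theta$. The smallest of their bounds is $5/972$.

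For (2), choose three independent forms $\alpha_i=\iota_{\delta_i}\nu$. By Proposition~\ref{rankone}, we may assume $\delta_1\wedge\delta_2\ne0$. Consider
\[
b=\nu(\delta_1,\delta_2,\delta_3)\,\nu^2\in R_2 .
\]
If $b\ne0$, Corollary~\ref{count} applied to $(b)$ gives a net of degree at most six. Hence $V\ge5/441$.

If $b=0$, we argue as in \cite{CJ25}. Write $\delta_3=g_1\delta_1+g_2\delta_2$ with rational functions $g_1,g_2$, not both constant. The wedges $\delta_i\wedge\delta_j$ then span at least a pencil of sections of $\det G\otimes\OO_Y(2K)$, whose class is $\Delta$. By \eqref{degeneracy} and Proposition~\ref{systems}(1), $V\ge9/49$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
A threefold of general type has volume at least $1/3$ if $p_g\ge2$ \cite{Ch07}, at least $1/75$ if $p_g=1$ \cite{CC15}, and at least $3/8$ if $q>0$ \cite[Theorem 1.5]{Jia21}. Thus $p_g=q=0$ and $\chi(\OO_X)=1+h^{2,0}(X)$. Theorem~\ref{main}(1) gives $\chi(\OO_X)\le2$.

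Suppose that $\chi(\OO_X)=2$ and that $X'\to X$ is a connected \'etale cover of degree $N\ge2$. Then $\vol(X')=NV$, and $h^{2,0}(X')\ge\chi(\OO_{X'})-1=2N-1$. If $N=2$, Theorem~\ref{main}(2) gives $V\ge5/882$. If $N\ge3$, we use the bound $\vol\ge(h^{2,0}-3)/60$, valid for $h^{2,0}\ge4$ \cite[Corollary 2.3]{CJ25}. It gives
\[
V\ge\frac{2N-4}{60N}\ge\frac1{90}.
\]
Both conclusions contradict $V<5/972$.
\end{proof}

\end{document}
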